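# A disproof of Dobbertin's conjecture on balanced Boolean functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1994 Dobbertin conjectured that the largest nonlinearity of a balanced Boolean function satisfies $\mathrm{nlb}(n)=2^{n-1}-2^{n/2}+\mathrm{nlb}(n/2)$ for even $n$. We show that this fails for every multiple of four $n\ge 12$ and for every even $n\ge384$. The smallest of our counterexamples is an explicit function of 12 variables with nonlinearity 2012. The conjecture also predicts the wrong order of magnitude. It implies that balancedness costs more than $2^{n/4-1}$ in nonlinearity compared with bent functions, whereas we prove that the cost is $o(2^{n/4})$. The proofs are constructive and use no computer.

## 1. Introduction

Let $F$ be a real function on an $n$-dimensional $\mathbb F_2$-space. Its *Walsh coefficients* are the numbers $\widehat F(\chi)=\sum_xF(x)\chi(x)$, where $\chi$ runs over the additive characters. We write Boolean functions with values $\pm1$. Such a function is *balanced* if $\sum_xF(x)=0$. Its *nonlinearity*, the distance to the nearest affine function, is $2^{n-1}-\frac12\max_\chi|\widehat F(\chi)|$. Put

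$$R(n)=\min_{F\text{ balanced}}\ \max_\chi|\widehat F(\chi)|,\qquad \mathrm{nlb}(n)=2^{n-1}-\tfrac12R(n).$$

For even $n$, bent functions have $|\widehat F|=2^{n/2}$ everywhere, but they are not balanced. A balanced function has a vanishing coefficient, so Parseval's identity gives

$$R(n)>2^{n/2}\quad\text{for every }n\ge1. \tag{1}$$

### Previous results

Dobbertin [3] proved
$$R(2m)\le 2^m+R(m); \tag{2}$$
see also Seberry, Zhang and Zheng [9]. He conjectured that this is optimal.

**Dobbertin's conjecture.** $R(2m)=2^m+R(m)$.

By (1), the conjecture implies $R(2m)>2^m+2^{m/2}$.

Schmidt [8] proved a different conjecture from [3], namely $R(n)/2^{n/2}\to1$. Together with (2), this gives the best previous asymptotic bound,
$$R(2m)\le 2^m+(1+o(1))\,2^{m/2}.$$

Maitra, Mandal and Roy [6] studied modifications of bent functions in 2022 and reported that Dobbertin's bound still stood. In October 2026, Lou, Xu and Wang [5] described the conjecture as unsettled for $m\ge4$. They confirmed it for $m=4$ by proving $\mathrm{nlb}(8)=116$.

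### New results

**Theorem A.** For every even $m\ge6$,
$$R(2m)\le 2^m+2^{m/2}.$$

**Theorem B.** Let $k\ge3$, and let $s$ be the least odd integer with $s\ge k$. If $m\ge 4^ks$ and $m\equiv k\pmod 2$, then
$$R(2m)\le 2^m+\tfrac52\cdot2^{(m-k)/2}.$$

**Corollary C.** Dobbertin's conjecture fails for every $n=2m\ge12$ divisible by four, and for every even $n\ge384$. As $n\to\infty$ through all even integers,
$$R(n)=2^{n/2}+O\!\left(2^{n/4}\Big(\frac{\log n}{n}\Big)^{1/4}\right).$$

*Proof.* For even $m\ge 6$, combine Theorem A with (1). For odd $m\ge193$, use Theorem B with $k=3$ and note that $\frac52\cdot2^{-3/2}<1$.

For the last assertion, take the largest $k\equiv m\pmod2$ with $(k+1)4^k\le m$. Then $(k+3)4^{k+2}>m$ and $k=O(\log m)$. Hence $2^{-k/2}=O((\log m/m)^{1/4})$. ∎

The first three cases of Theorem A give the following nonlinearities. The middle column uses $\mathrm{nlb}(6)=26$, $\mathrm{nlb}(8)=116$ and $\mathrm{nlb}(10)\ge492$.

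| $n$ | Dobbertin's construction | Theorem A |
|---|---|---|
| 12 | 2010 | 2012 |
| 16 | 32628 | 32632 |
| 20 | 523756 | 523760 |

Table 1 of [2] lists 2012 and 32638 as best known values for $n=12$ and $n=16$, with no construction or source attached. The second number is the general upper bound $2^{n-1}-2^{n/2-1}-2$. Either entry would refute the conjecture, which the later papers [5, 6] report as open, so we take these entries to be misprints.

### The idea

To balance a bent function of $2m$ variables, one must change at least $2^{m-1}$ values. By Parseval's identity, this perturbs the Walsh coefficients by more than $2^{m/2}$ in root mean square. We make the perturbation one-sided: it lowers a small fraction of the absolute values a great deal and raises the others only slightly.

The approach has a parallel in the work of Feng, Momihara and Xiang [4] on three-valued Gauss periods. They obtain character sums with three values in arithmetic progression from unions of subspaces and from a conic. They then exploit the fact that the level sets of these sums are themselves highly structured.

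We take two similar steps, although we need no theorem from [4]. First we flip a union of flats whose character sums are $0$ or $\pm M$ outside a harmless set of characters. The set where these sums are nonzero has a short Fourier expansion. That expansion identifies further flats whose flipping creates exactly the room needed to absorb the values $\pm M$.

The starting functions are the bent functions of Maiorana and McFarland [7]. Modifying them on flats is a familiar operation; see Carlet [1].

**Notation.** We write $[\,\cdot\,]$ for the indicator of a statement, $1_S$ for the indicator of a set, and $\delta_P=1_{\{P\}}$. Dimensions are over $\mathbb F_2$.

## 2. A counterexample in twelve variables

This section can be read on its own. Let $\psi(a)=(-1)^{a+a^2}$ for $a\in\mathbb F_4$. The variables are $x=(x_1,x_2)$ and $y=(y_1,y_2)$ in $\mathbb F_4^2$, and $z,w\in\mathbb F_4$. Define two sets of triples $(x,z,y)$:
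$$S_0=\{x_2=y_2=0,\ z=x_1y_1\},\qquad S_1=\{x_1=y_1=0,\ z=x_2y_2+1\}.$$
Put
$$F(x,z,y,w)=\begin{cases}
\psi\big(w(x_1y_1+x_2y_2+z)\big),& w\ne0,\ y\ne0,\\
\psi\big(w(z+1)\big)\,(1-2[x=0]),& w\ne0,\ y=0,\\
\psi(x_1y_2+x_2y_1)-2\cdot1_{S_0}-2\cdot1_{S_1},& w=0.
\end{cases}$$
The sets $S_0$ and $S_1$ are disjoint, and $x_1y_2+x_2y_1=0$ on both. Thus $F$ has values $\pm1$.

**Proposition 1.** $F$ is balanced and $\max|\widehat F|=72$. Its nonlinearity is therefore $2012$.

*Proof.* For $\alpha\in\mathbb F_4^2$ and $c\in\mathbb F_4$, put
$$F_{\alpha,c}(y,w)=\sum_{x,z}F(x,z,y,w)\,\psi(\alpha_1x_1+\alpha_2x_2+cz).$$
The Walsh coefficients of $F$ are those of these 64 functions on $\mathbb F_4^3$. We compute the functions by orthogonality of characters.

*Case $c\neq0$, $\alpha\ne0$.* Write $\alpha=c\xi$. Then
$$F_{\alpha,c}=64\,\delta_{(\xi_1,\xi_2,c)}-8\psi(c)\,\delta_{(0,0,c)}-8\,\delta_{(\xi_1,0,0)}-8\psi(c)\,\delta_{(0,\xi_2,0)}.$$
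The four points sum to zero, and $\psi(c)^2=1$. So every coefficient has the form $\pm\big(64-8(t_1+t_2+t_3)\big)$, with $t_i=\pm1$ and $t_1t_2t_3=1$. The sum $t_1+t_2+t_3$ is $3$ or $-1$, so the absolute value is $40$ or $72$.

*Case $c\ne0$, $\alpha=0$.* Here
$$F_{0,c}=56\psi(c)\,\delta_{(0,0,c)}-8(1+\psi(c))\,\delta_{(0,0,0)}.$$
The absolute values are $40$ and $72$ if $c=1$, and $56$ otherwise.

*Case $c=0$.* Let $L_1=\mathbb F_4\times0\times0$ and $L_2=0\times\mathbb F_4\times0$. Then
$$F_{\alpha,0}=64\,\delta_{(\alpha_2,\alpha_1,0)}-8[\alpha_1=0]\,1_{L_1}-8[\alpha_2=0]\,1_{L_2}.$$
The term with $L_i$ contributes $-32$ if $\alpha_i=0$ and the character is trivial on $L_i$, and contributes nothing otherwise. When it contributes, $(\alpha_2,\alpha_1,0)\in L_i$, so the first term contributes $+64$. The coefficients are therefore $\pm64$, $32$ or $0$. For $\alpha=0$ and the trivial character we get $0$, so $F$ is balanced. ∎

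Counting within the three cases gives the following distribution. As a check, the squares sum to $2^{24}$.

| absolute value | 0 | 32 | 40 | 56 | 64 | 72 |
|---|---|---|---|---|---|---|
| multiplicity | 4 | 120 | 752 | 128 | 900 | 2192 |

Since $R(6)>8$ by (1), we already have $R(12)\le72<64+R(6)$.

## 3. The general construction

Fix $k\ge2$. Let $K=\mathbb F_2^k$ with its standard dot product. Let $U\subset K$ consist of the vectors with last coordinate $0$.

Let $Y$ be a product of finite fields of characteristic two, each of degree at least $k$, with $\dim Y=2\ell$. Give $Y$ the inner product $x\cdot y=\sum_i\mathrm{Tr}(x_iy_i)$.

Fix an $\mathbb F_2$-linear embedding of $K$ in each factor. Coordinatewise multiplication then defines a bilinear map $K\times Y\to Y$, $(c,y)\mapsto cy$. For $c\ne0$, the map $y\mapsto cy$ is bijective. Put
$$m=2\ell+k,\qquad q=2^m,\qquad \lambda=2^\ell,\qquad h=|U|=2^{k-1},$$
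so that $q=2h\lambda^2$.

Let $V=Y\times K$, with the sum of the two inner products. We construct functions $F(X,P)$ on $V\times V$, where $X=(x,z)$ and $P=(y,w)$. We call $P$ a *position*. For a *slope* $\mu=(\alpha,c)\in V$, put
$$F_\mu(P)=\sum_{X\in V}F(X,P)(-1)^{\mu\cdot X}.$$
The Walsh coefficients of $F$ are those of the functions $F_\mu$. Every slope with $c\ne0$ can be written uniquely as $(c\xi,c)$ with $\xi\in Y$.

### Patches

A bijection $\sigma$ from slopes to positions, together with signs $\varepsilon(\mu)=\pm1$, defines a Maiorana–McFarland bent function $B$ by
$$B(X,\sigma(\mu))=\varepsilon(\mu)(-1)^{\mu\cdot X}.$$
It satisfies
$$B_\mu=q\,\varepsilon(\mu)\,\delta_{\sigma(\mu)}. \tag{3}$$

Let $\Phi=\mu_0+L$ be an affine subspace of slopes of codimension $\ell$, and let $X_0\in V$. The set
$$S=(X_0+L^\perp)\times\{\sigma(\mu_0)\}$$
has $\lambda$ points. We call it the *patch for $\Phi$ at $\sigma(\mu_0)$*, with shift $X_0$. The shift is zero unless stated otherwise. Summing over $X_0+L^\perp$ gives
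$$(B1_S)_\mu=\lambda\,\varepsilon(\mu_0)\,(-1)^{(\mu+\mu_0)\cdot X_0}\,[\mu\in\Phi]\;\delta_{\sigma(\mu_0)}. \tag{4}$$
*Flipping* the patch means subtracting $2B1_S$. A patch for $\Phi$ is available only at a position whose slope lies in $\Phi$. This condition will govern our choices of $\sigma$.

### Balancing with three-valued character sums

A family of $\mathbb F_2$-affine maps $p_u:Y\to Y$, indexed by $u\in U$, is *admissible* if it has the following properties.

- **(P1)** The maps $\theta_u=p_u+p_0$ satisfy $\theta_{u+v}=\theta_u+\theta_v$.
- **(P2)** The image $Y_u$ of $p_u$ is a linear subspace of dimension $\ell$. The kernel $N_u$ of the linear part of $p_u$ satisfies $cN_u\subseteq N_u$ for all $c\in K$.
- **(P3)** There is a linear bijection $\iota:Y\to Y$ with $\iota Y_u=N_u$ for all $u$.

Given such a family, we always choose
$$\sigma(\alpha,0)=(\iota^{-1}\alpha,0),\qquad\varepsilon(\alpha,0)=1. \tag{5}$$
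Then $B(x,z,y,0)=(-1)^{x\cdot\iota y}$. In particular,
$$B(x,z,y,0)=1\quad\text{whenever }(x,y)\in N_u^\perp\times Y_u. \tag{6}$$

**Lemma 2.** There are sets $S_u\subset V\times V$, for $u\in U$, with the following properties, where $D=\sum_u1_{S_u}$.

1. $S_u$ consists of exactly one point $(x,z,y,0)$ for each $(x,y)\in N_u^\perp\times Y_u$. If $x=0$, this point has $z=u$.
2. For $c\neq0$,
$$D_{(c\xi,c)}=\lambda\sum_{u\in U}(-1)^{c\cdot u}\,\delta_{(p_u(\xi),0)}.$$
3. The Walsh coefficients of each $(B-2D)_{(\alpha,0)}$ have absolute value at most $q$, and the values of $B-2D$ sum to zero.

*Proof.* For $u\in U$ and $y\in Y_u$, choose $\eta$ with $p_u(\eta)=y$, and put
$$L=\{(\alpha,c):\alpha+c\eta\in N_u\}.$$
This is a linear subspace of codimension $\ell$. It contains $(\iota y,0)$, which is the slope at the position $(y,0)$. Take the patch for $L$ at $(y,0)$ with shift $(0,u)$. Let $S_u$ be the union of these patches over $y\in Y_u$. Since
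$$L^\perp=\{(x,z):x\in N_u^\perp,\ \ c\cdot z=x\cdot(c\eta)\text{ for all }c\in K\},$$
part 1 follows.

By (4) and (6), this patch contributes
$$\lambda(-1)^{c\cdot u}\,[\alpha+c\eta\in N_u]\,\delta_{(y,0)}$$
to $D_{(\alpha,c)}$. Suppose that $c\ne0$ and $\alpha=c\xi$. By (P2), the condition in brackets is equivalent to $\xi+\eta\in N_u$, that is, to $p_u(\xi)=y$. This proves part 2.

For $c=0$ we obtain
$$(B-2D)_{(\alpha,0)}=q\,\delta_{(\iota^{-1}\alpha,0)}-2\lambda\sum_{u:\ \alpha\in N_u}1_{Y_u\times0}.$$
Given a character $\chi$, let $\nu$ be the number of $u$ such that $\alpha\in N_u$ and $\chi$ is trivial on $Y_u\times0$. If $\nu=0$, the Walsh coefficient is $\pm q$. If $\nu\ge1$, then $\chi(\iota^{-1}\alpha,0)=1$ by (P3), and the coefficient is $q-2\nu\lambda^2\in[0,q]$. For $\alpha=0$ and trivial $\chi$ we have $\nu=h$, so the coefficient is zero. ∎

### Cancellation

By (P1), the functions in Lemma 2(2) have Walsh coefficients in $\{0,\pm h\lambda\}$. The next lemma shows how to absorb the nonzero ones.

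**Lemma 3.** Let $c\in K$, $\xi\in Y$, $P\in V$ and $v\in U$. Put $P_u=P+(\theta_u(\xi),0)$. Every Walsh coefficient of
$$q(-1)^{c\cdot v}\delta_{P_v}-2\lambda\sum_{u\in U\setminus\{0\}}(-1)^{c\cdot u}\delta_{P_u}-2\lambda\sum_{u\in U}(-1)^{c\cdot u}\delta_{(p_u(\xi),0)} \tag{7}$$
has absolute value at most $q+2\lambda$.

*Proof.* Fix a character $\chi$ of $V$. By (P1),
$$\varphi(u)=(-1)^{c\cdot u}\chi(\theta_u(\xi),0)$$
is a character of $U$. Put $\Sigma=\sum_{u\in U}\varphi(u)$. The Walsh coefficient of (7) at $\chi$ is
$$\chi(P)\big(q\varphi(v)+2\lambda-2\lambda\Sigma\big)-2\lambda\,\chi(p_0(\xi),0)\,\Sigma .$$
If $\varphi$ is nontrivial, then $\Sigma=0$ and the bound is clear. Otherwise $\Sigma=h$ and $\varphi(v)=1$. Since $2h\lambda\le q$, the absolute value is then at most
$$(q+2\lambda-2h\lambda)+2h\lambda=q+2\lambda.\qquad∎$$

It remains to define $\sigma$ and $\varepsilon$ on the slopes with $c\ne0$, and to find patches that produce the middle term of (7).

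## 4. Proof of Theorem A

Take $k=2$ and $\ell=(m-2)/2\ge2$. Write $U=\{0,u\}$, let $Y=\mathbb F_{2^\ell}^2$, and set
$$p_0(a,b)=(a,0),\qquad p_u(a,b)=(0,b),\qquad\iota(a,b)=(b,a).$$
This family is admissible, and $\theta_u$ is the identity. The sets $S_0$ and $S_u$ are disjoint: by Lemma 2(1), a common point would have $x=y=0$, and then both $z=0$ and $z=u$.

Write $Y=H\oplus J$ with $\dim H=\ell+2$ and $\dim J=\ell-2$. Partition the slopes with $c\ne0$ into *cells*
$$\Phi_{c,j}=\{(c\xi,c):\xi\in j+H\}\qquad(c\in K\setminus\{0\},\ j\in J).$$
Each cell is an affine subspace of codimension $\ell$. We will give the cells distinct positions $A_{c,j}$, called *anchors*. A slope $\mu=(c\xi,c)\in\Phi_{c,j}$ then has two permitted placements:

- the *default* placement, with $\sigma(\mu)=A_{c,j}+(\xi,0)$ and $\varepsilon(\mu)=1$;
- the *anchored* placement, with $\sigma(\mu)=A_{c,j}$ and $\varepsilon(\mu)=(-1)^{c\cdot u}$.

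We seek a bijection onto $Y\times(K\setminus\{0\})$ in which each cell has exactly one anchored slope.

**The case $\ell\ne3$.** Since $\dim J\ne1$, there is a linear map $\omega:J\to J$ such that $\omega$ and $\mathrm{id}+\omega$ are both bijective. Indeed, if $J\neq0$, identify $J$ with a field and multiply by an element other than $0$ and $1$.

Put $A_{c,j}=(\omega j,c)$. The default positions of $\Phi_{c,j}$ form the coset $(j+\omega j+H)\times\{c\}$. These cosets partition $Y\times(K\setminus\{0\})$, and each contains exactly one anchor. So each cell contains exactly one slope whose default position is an anchor.

Give that slope its anchored placement, and give all other slopes their default placements. This only permutes the slopes occupying the anchors, so $\sigma$ is a bijection.

**The case $\ell=3$.** Write $J=\{0,j\}$ and choose $\eta\in H\setminus\{0\}$. List the nonzero elements of $K$ as $c_1,c_2,c_3$, with $c_3\cdot u=1$. Choose the anchors as follows.

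| cell | anchor | default positions |
|---|---|---|
| $\Phi_{c_1,0}$ | $(0,c_1)$ | $H\times\{c_1\}$ |
| $\Phi_{c_2,0}$ | $(j,c_1)$ | $(j+H)\times\{c_1\}$ |
| $\Phi_{c_1,j}$ | $(0,c_2)$ | $(j+H)\times\{c_2\}$ |
| $\Phi_{c_2,j}$ | $(j,c_2)$ | $H\times\{c_2\}$ |
| $\Phi_{c_3,0}$ | $(\eta,c_3)$ | $H\times\{c_3\}$ |
| $\Phi_{c_3,j}$ | $(0,c_3)$ | $(j+H)\times\{c_3\}$ |

The default placements again form a bijection. Each of the first four cosets contains exactly one of the first four anchors, so we treat those cells as before.

In the last two cells, the slopes $(c_3\xi,c_3)$ with $\xi=\eta,\ j,\ 0$ have default positions $(0,c_3)$, $(j,c_3)$, $(\eta,c_3)$, respectively. Move them to $(\eta,c_3)$, $(0,c_3)$, $(j,c_3)$, respectively. The first two now occupy the anchors of their own cells, and we give them the anchored sign. The third is the slope $(0,c_3)$; call it *exceptional* and give it sign $+1$. All other slopes in these two cells keep their default placements.

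**Conclusion in both cases.** The slope at $A_{c,j}$ lies in $\Phi_{c,j}$. Obtain $F$ from $B-2D$ by flipping the patch for $\Phi_{c,j}$ at $A_{c,j}$, for every cell. All the flipped sets are disjoint, so $F$ has values $\pm1$.

By (4), the new patches do not affect slopes with $c=0$. By Lemma 2(3), $F$ is balanced and its coefficients at these slopes have absolute value at most $q$.

For a nonexceptional slope $\mu=(c\xi,c)\in\Phi_{c,j}$, formulas (3), (4) and Lemma 2(2) show that $F_\mu$ has the form (7) with $P=A_{c,j}+(\xi,0)$. Here $v=0$ for a default placement and $v=u$ for an anchored one. So Lemma 3 applies.

For the exceptional slope, the two terms of $D_\mu$ cancel, because $\xi=0$ and $c_3\cdot u=1$. Thus $F_\mu=q\,\delta_{(j,c_3)}+2\lambda\,\delta_{(\eta,c_3)}$.

In every case $|\widehat F|\le q+2\lambda=2^m+2^{m/2}$. ∎

## 5. Proof of Theorem B

### Reduction to linear algebra

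**Proposition 4.** Let $(p_u)$ be admissible, and put $\tau_u=\mathrm{id}+\theta_u$. Suppose that:

- **(T1)** for $u\ne0$, the affine subspace $T_u=\tau_u(Y)$ has dimension $\ell-k$, and $\tau_u$ permutes $T_u$;
- **(T2)** the sets $T_u$ with $u\neq0$ are pairwise disjoint.

Then $R(2m)\le q+2\lambda+4e$, where
$$e=\sum_{\{u,v\}\subset U,\ u\ne v}|Y_u\cap Y_v|\;|N_u^\perp\cap N_v^\perp| .$$

*Proof.* For $\xi\in Y$, put $v(\xi)=u$ if $\xi\in T_u$ for some $u\ne0$, and put $v(\xi)=0$ otherwise. For $c\neq0$, define
$$\sigma(c\xi,c)=(\tau_{v(\xi)}(\xi),c),\qquad\varepsilon(c\xi,c)=(-1)^{c\cdot v(\xi)}.$$
The map $\xi\mapsto\tau_{v(\xi)}(\xi)$ permutes each $T_u$ and fixes all other points. Together with (5), this makes $\sigma$ a bijection.

For $c\ne0$, $u\ne0$ and $y\in T_u$, the set
$$\Phi_{c,y}=\{(c\xi,c):\tau_u(\xi)=y\}$$
is an affine subspace of dimension $\ell+k$, hence of codimension $\ell$. The slope at the position $(y,c)$ belongs to it and has sign $(-1)^{c\cdot u}$.

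Obtain $G$ from $B-2D$ by flipping the patch for $\Phi_{c,y}$ at $(y,c)$, for all such $c$, $u$ and $y$. By (T2), these patches lie at distinct positions.

By (3), (4) and Lemma 2(2), each $G_{(c\xi,c)}$ with $c\neq0$ has the form (7), with $P=(\xi,c)$ and $v=v(\xi)$. The slopes with $c=0$ are covered by Lemma 2(3). Hence the values of $G$ sum to zero and $|\widehat G|\le q+2\lambda$.

The function $G$ has values $\pm1$ except where the sets $S_u$ overlap. To repair these points, let $\nu(x,y)$ be the number of $u$ with $(x,y)\in N_u^\perp\times Y_u$. Suppose that $\nu=\nu(x,y)\ge2$, and consider the set $\{(x,z,y,0):z\in K\}$. It has $2h$ points. On it, $B=1$ by (6), and $D$ has total mass $\nu\le h$.

On this set, replace $D$ by the indicator of $\nu$ distinct points that include its support. This preserves the sum of $G$, and changes $G$ by at most $4(\nu-1)\le4\binom\nu2$ in $\ell^1$-norm.

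After all such replacements we have a balanced Boolean function. Since $\sum_{x,y}\binom{\nu(x,y)}2=e$, each Walsh coefficient has changed by at most $4e$. ∎

### Parameters

Let $k$, $s$ and $m$ be as in Theorem B, and put $\ell=(m-k)/2$. Then $h\ge4$, $s\ge k\ge3$ and $m\ge4h^2s$. Define integers $t$, $d$ and $r$ by
$$\ell+k=ht+\frac{hs}2+d,\qquad0\le d<h, \tag{8}$$
$$\ell=(h-1)(t+s)+ds+r. \tag{9}$$

Since $\ell+k\ge2h^2s$, equation (8) gives
$$t>2hs-\frac s2-1\ge2hs-s.$$
Eliminating $\ell$ from (8) and (9) gives
$$r=t+(s-k)-\frac{hs}2-d(s-1)\ \ge\ t-\frac{hs}2-(h-1)s\ >\ \frac{hs}2 .$$
In particular, $t\ge k$ and $r\ge k$. Also $k+d\le s+h-1\le hs/2$, because $(h-2)(s-2)\ge2$. Therefore
$$2r\ge k+d+\frac{hs}2. \tag{10}$$

### The family

We take $Y$ to be a product of blocks $E^2$, where each $E$ is a finite field. In each block, embed $K$ in $E$ so that $(0,\dots,0,1)\mapsto1$, using the same embedding for both coordinates.

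We also write $u$ for the image of $u\in U$ in $E$. Thus $u\ne1$ in $E$. For $i,u\in U$, the expression $i\cdot u\in\mathbb F_2$ always means the dot product in $K$. Fix $\gamma\in\mathbb F_{2^s}\setminus\mathbb F_2$.

The maps act block by block as follows.

| type | number of blocks | degree of $E$ | $p_u(a,b)$ | $\theta_u(a,b)$ |
|---|---|---|---|---|
| I | one for each $i\in U\setminus\{0\}$ | $t$ | $\big((1+i\cdot u)a,\ (i\cdot u)b\big)$ | $(i\cdot u)(a,b)$ |
| II | one for each $i\in U\setminus\{0\}$ | $s$ | $\big((\gamma+i\cdot u)a+u,\ 0\big)$ | $\big((i\cdot u)a+u,\ 0\big)$ |
| III | $d$ | $s$ | $\big((1+u)a^2,\ 0\big)$ | $(ua^2,\ 0)$ |
| IV | one | $r$ | $(ua+b,\ u^2a+ub)$ | $(ua,\ u^2a+ub)$ |

By (9), $\dim Y=2\ell$. Each type has a separate purpose:

- Type I follows the binary simplex code and brings the rank of $\tau_u$ below $\ell$.
- Type II separates the sets $T_u$.
- Type III adjusts the rank in steps of one.
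- Type IV, a conic of rank-one matrices, makes the overlap $e$ small.

**Admissibility.** The last column is additive in $u$, which gives (P1).

In type I, $Y_u$ is one coordinate axis and $N_u$ is the other. In types II and III, $Y_u=E\times0$ and $N_u=0\times E$. In type IV, $Y_u=N_u=\{(a,ua):a\in E\}$. All of these are $E$-lines in $E^2$, which gives (P2).

For (P3), let $\iota$ swap the two coordinates in types I–III and be the identity in type IV.

**Condition (T1).** Let $u\ne0$. We examine $\tau_u$ on each type of block.

- In type I, it is the identity if $i\cdot u=0$, and zero if $i\cdot u=1$.
- In type II, it is $(a,b)\mapsto(a+u,b)$ if $i\cdot u=0$, and $(a,b)\mapsto(u,b)$ if $i\cdot u=1$.
- In type III, it is $(a,b)\mapsto(a+ua^2,b)$. The linear map $a\mapsto a+ua^2$ has kernel $\{0,u^{-1}\}$. Every $a'$ in its image satisfies $\mathrm{Tr}(ua')=0$, whereas $\mathrm{Tr}(u\,u^{-1})=1$ because $s$ is odd. So the map is injective on its image.
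- In type IV, it is triangular with diagonal entries $1+u\ne0$, so it is bijective.

In every block, therefore, $\tau_u$ permutes its image. Exactly $h/2$ elements $i\in U$ satisfy $i\cdot u=1$. By (8), the codimension of $T_u$ in $Y$ is
$$\frac h2\cdot2t+\frac h2\cdot s+d=\ell+k .$$
Hence $\dim T_u=\ell-k$.

**Condition (T2).** Distinct nonzero $u,v\in U$ are linearly independent. So some $i\in U$ has $i\cdot u=i\cdot v=1$. In the type II block indexed by $i$, the first coordinate equals $u$ throughout $T_u$ and equals $v$ throughout $T_v$. Thus $T_u\cap T_v=\varnothing$.

**The overlap.** Let $u\ne v$. The components of $Y_u$ and $Y_v$ meet trivially in the type IV block, and in the $h/2$ blocks of type I with $i\cdot u\ne i\cdot v$. They coincide in all other blocks. The same holds for $N_u^\perp$ and $N_v^\perp$. Both intersections therefore have dimension $\ell-ht/2-r$. Using (8) and then (10),
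$$4e\le2h^2\,2^{\,2\ell-ht-2r}=\lambda\,2^{\,k-1+d+hs/2-2r}\le\frac\lambda2 .$$

Proposition 4 now gives
$$R(2m)\le q+\tfrac52\lambda=2^m+\tfrac52\cdot2^{(m-k)/2}.\qquad∎$$

## 6. What remains open

The conjecture holds for $n=8$ [5] and fails for $n=12$. Our theorems leave undecided the dimensions $n\equiv2\pmod4$ with $10\le n\le382$; we have not tried to optimise the upper end of this range.

We also do not determine the true order of $R(n)-2^{n/2}$. In particular, it is natural to ask whether it is $O(2^{cn})$ for some $c<1/4$, as $n$ runs through the even integers.
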